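# Optimal One-Sided Spectral Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lau and Zhou showed that a fractional solution $x$ can be rounded to a zero-one solution that spectrally dominates it, at cost $(1+6\varepsilon)\langle c,x\rangle+15nc_\infty/\varepsilon$. We improve this to
$$(1+\varepsilon)\langle c,x\rangle+(1+1/\varepsilon)B(c),$$
where $B(c)\le nc_\infty$ is the maximum cost of a linearly independent set. We prove that the coefficient $1+1/\varepsilon$ is optimal for every $\varepsilon>0$. Our algorithm handles matrices of any rank, never violates the spectral constraint, and satisfies dimension-free Chernoff bounds. It can be derandomized for a given cost vector. A second algorithm also gives a spectral upper bound, and hence degree bounds in network design, with no assumption on effective resistances.

## 1. Introduction

Let $A_1,\dots,A_m$ be real positive semidefinite (PSD) $n\times n$ matrices, and write $A(w)=\sum_i w_iA_i$. Given $x\in[0,1]^m$ and costs $c\in\mathbb R_+^m$, *one-sided spectral rounding* asks for a cheap $z\in\{0,1\}^m$ with $A(z)\succeq A(x)$. We write $c_\infty=\max_i c_i$.

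### Previous results

Allen-Zhu, Li, Singh and Wang [2] treated rank-one matrices with unit costs. For general costs, the best result known to us is the main theorem of Lau and Zhou [1, Theorem 1.8]. For rank-one matrices and $\varepsilon\in(0,1/4)$, their algorithm achieves
$$A(z)\succeq A(x),\qquad \langle c,z\rangle\le(1+6\varepsilon)\langle c,x\rangle+15nc_\infty/\varepsilon \tag{1}$$
with probability $1-e^{-\Omega(n)}$. It also satisfies
$$\Pr\big[\langle c,z\rangle<\langle c,x\rangle-tc_\infty\big]\le \exp\big(-\Omega(\varepsilon\min\{t,t^2/n\})\big). \tag{2}$$
They showed that the order $nc_\infty/\varepsilon$ is necessary in the worst case.

Sharper bounds are known for unit costs when an index may be chosen repeatedly. In that setting, Lau, Wang and Zhou [3] obtain the ratio $(1-\sqrt{(n-1)/k})^{-2}$ for E-optimal design with $k$ vectors. Yalamanchili and Bhaskara [4] bound the number of vectors needed by a trace parameter. These results do not cover general costs or zero-one solutions.

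Two-sided rounding follows from Kadison–Singer-type theorems [5, 6]. These have recently been made algorithmic [7, 8, 9] and given distributional versions [10]. Applied directly, they need each $A_i$ to be small relative to $A(x)$, and they give only approximate domination.

### New results

For $T\subseteq[m]$, let $\operatorname{rk}(T)=\operatorname{rank}\sum_{i\in T}A_i$. Define
$$P=\Big\{\tau\in\mathbb R_+^m:\ \sum_{i\in T}\tau_i\le\operatorname{rk}(T)\ \text{ for all }T\Big\},\qquad B(c)=\max_{\tau\in P}\langle c,\tau\rangle .$$
The set $P$ is a polymatroid, so Edmonds' greedy algorithm gives
$$B(c)=\int_0^{c_\infty}\operatorname{rk}(\{i:c_i>s\})\,ds\le nc_\infty. \tag{3}$$
If $A_i=v_iv_i^{\top}$, then $B(c)$ is the maximum cost of a linearly independent set of the $v_i$. For edge Laplacians, it is the maximum cost of a forest.

**Theorem 1 (main theorem).** Let $A_1,\dots,A_m\succeq0$ have arbitrary ranks, let $x\in[0,1]^m$, and let $\varepsilon>0$. With $O(mn^3)$ arithmetic operations one can compute $\tau\in P$ and sample $z\in\{0,1\}^m$ with the following properties.

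**(a)** $A(z)\succeq A(x)$ with probability one.

**(b)** For every $T\subseteq[m]$,
$$\Pr[z_i=1\text{ for all }i\in T]\le\prod_{i\in T}p_i,\qquad\text{where } p=(1+\varepsilon)x+(1+1/\varepsilon)\tau .$$

**(c)** For every $c\in\mathbb R_+^m$,
$$\mathbb E\langle c,z\rangle\le\langle c,p\rangle\le(1+\varepsilon)\langle c,x\rangle+(1+1/\varepsilon)B(c).$$
For all $\delta,t>0$,
$$\Pr\big[\langle c,z\rangle>(1+\delta)\langle c,p\rangle+tc_\infty\big]\le(1+\delta)^{-t},$$
$$\Pr\big[\langle c,z\rangle<\langle c,x\rangle-tc_\infty\big]\le(1+\varepsilon)^{-t}.$$

**(d)** If $c$ is given as input, a deterministic polynomial-time variant finds $z\in\{0,1\}^m$ with
$$A(z)\succeq A(x),\qquad\langle c,z\rangle\le\Big(\sqrt{\langle c,x\rangle}+\sqrt{B(c)}\Big)^2 .$$

This strengthens both (1) and (2). For $\varepsilon<1/4$, taking $\delta=\varepsilon$ and $t=n/\varepsilon$ gives cost at most $(1+3\varepsilon)\langle c,x\rangle+3nc_\infty/\varepsilon$ with probability at least $1-2^{-n}$. The quantity $B(c)$ can be smaller than $nc_\infty$ by a factor of $n$, and the tail bounds no longer involve the dimension.

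**Theorem 2 (optimality).** Let $\varepsilon>0$ and $b<1+1/\varepsilon$. For all large $n$, there is a rank-one instance with unit costs in which every $z\in\mathbb Z_+^m$ with $A(z)\succeq A(x)$ satisfies
$$\langle c,z\rangle>(1+\varepsilon)\langle c,x\rangle+bn .$$

Theorems 1 and 2 determine the exact trade-off between multiplicative and additive error. At the price of a larger constant, we can also bound $A(z)$ from above.

**Theorem 3 (two-sided rounding with no norm assumption).** There is an absolute constant $K$ with the following property. Given rational $A_i\succeq0$ and rational $x\in[0,1]^m$, a deterministic polynomial-time algorithm finds $z\in\{0,1\}^m$ and $\tau\in P$ such that
$$A(x)\preceq A(z)\preceq(1+\varepsilon)A(x)+(K/\varepsilon)A(\tau)\qquad\text{for all }\varepsilon\in(0,1].$$

The proof of Theorem 1 is elementary. Theorem 2 uses standard facts about Gaussian matrices. Only Theorem 3 uses an algorithmic Kadison–Singer theorem. Section 6 gives applications.

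### Method

We tilt independent rounding by the determinant of a slack matrix. Similar tilts appear in proportional volume sampling [11] and regularized determinantal processes [12]. Here the regularizer is the negative semidefinite matrix $-A(x)$, so the sampling rule must be truncated.

Tracking the inverse of a slack matrix comes from the barrier method [13] and its randomized variants, such as [14, 15, 16]. To prove (b), we control all the ratios $\det(D+M)/\det D$ with $M\succeq0$, where $D$ is the slack. A product bound of the same form is known for scalar covering programs [17].

## 2. A one-pass algorithm

The input is $y\in[0,1]^m$ and a matrix $D_0\succ0$.

> For $i=1,\dots,m$:
>
> 1. Set $q_i=\min\{1,\ y_i+y_i(1-y_i)\operatorname{tr}(A_iD_{i-1}^{-1})\}$.
> 2. Set $z_i=1$ with probability $q_i$, and $z_i=0$ otherwise.
> 3. Set $D_i=D_{i-1}+(z_i-y_i)A_i$.

**Proposition 4.** Let $\pi_i=y_i+y_i(1-y_i)\operatorname{tr}(A_iD_0^{-1})$. Then:

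1. Every $D_i$ is positive definite. In particular, $A(z)\succ A(y)-D_0$.
2. $\Pr[z_i=1\mid z_1,\dots,z_{i-1}]\ge y_i$.
3. $\mathbb E\prod_{i\in T}z_i\le\prod_{i\in T}\pi_i$ for every $T\subseteq[m]$.
4. Given $c\in\mathbb R_+^m$, one can deterministically find, in polynomial time, an outcome $z$ with $\langle c,z\rangle\le\langle c,\pi\rangle$.

For $D\succ0$ and $M\succeq0$, put
$$\phi(D,M)=\frac{\det(D+M)}{\det D}.$$
We first analyze a single step.

**Lemma 5.** Let $D\succ0$, $A\succeq0$ and $y\in[0,1]$. Put $r=\operatorname{tr}(AD^{-1})$ and $q=\min\{1,y+y(1-y)r\}$. Let $\zeta$ be Bernoulli with mean $q$, and let $D'=D+(\zeta-y)A$. Let $w$ be a centered Gaussian vector with covariance $(1-y)A$. Then $D'\succ0$ with probability one, and for every $M\succeq0$,
$$\mathbb E\,\phi(D',M)\le\phi(D,M), \tag{4}$$
$$\mathbb E\big[\zeta\,\phi(D',M)\big]\le y\,\mathbb E\,\phi(D,M+ww^\top). \tag{5}$$

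*Proof.* The statement is invariant under a simultaneous congruence of $D$, $A$ and $M$. So we may assume $D=I$ and $A=\operatorname{diag}(a_1,\dots,a_n)$, with $a_j\ge0$ and $\sum_j a_j=r$. Write $\bar y=1-y$.

If $q<1$, then
$$q=y(1+\bar yr),\qquad 1-q=\bar y(1-yr),$$
so $yr<1$ and $I-yA\succ0$. If $q=1$, then $D'=I+\bar yA$. In both cases $D'\succ0$.

For $J\subseteq[n]$, let $m_J\ge0$ be the principal minor of $M$ indexed by $J$, with $m_\emptyset=1$. Let $s_J=\sum_{j\in J}a_j\le r$. Expanding the determinant gives, for positive $d_j$,
$$\phi(\operatorname{diag}(d),M)=\sum_J m_J\prod_{j\in J}d_j^{-1}. \tag{6}$$
We will use the bounds
$$\prod_{j\in J}(1+\bar ya_j)\ge1+\bar ys_J,\qquad \prod_{j\in J}(1-ya_j)\ge1-ys_J>0,$$
where the second is needed only when $yr<1$.

*Proof of (4).* If $q=1$, the claim is immediate from (6). Otherwise, writing $s=s_J$, the coefficient of $m_J$ in $\mathbb E\phi(D',M)$ is at most
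$$y\,\frac{1+\bar yr}{1+\bar ys}+\bar y\,\frac{1-yr}{1-ys}
=1+y\bar y(r-s)\Big(\frac1{1+\bar ys}-\frac1{1-ys}\Big)\le1 .$$
Its coefficient in $\phi(I,M)$ is $1$.

*Proof of (5).* We have
$$\det(I+M+ww^\top)=\det(I+M)+w^\top\operatorname{adj}(I+M)\,w .$$
The $j$-th diagonal entry of the adjugate is $\sum_{J\not\ni j}m_J$. Since $\mathbb Eww^\top=\bar yA$ is diagonal,
$$y\,\mathbb E\phi(I,M+ww^\top)=y\sum_Jm_J\big(1+\bar y(r-s_J)\big).$$
On the other hand, (6) and $q\le y(1+\bar yr)$ give
$$\mathbb E[\zeta\phi(D',M)]\le y\sum_Jm_J\,\frac{1+\bar yr}{1+\bar ys_J}.$$
Now (5) follows term by term from $1+\bar yr\le(1+\bar ys_J)(1+\bar y(r-s_J))$. ∎

*Proof of Proposition 4.* Part 1 follows from Lemma 5 by induction. Part 2 holds because $q_i\ge y_i$.

For part 3, let $w_i$, $i\in T$, be independent centered Gaussian vectors with covariances $(1-y_i)A_i$, independent of the algorithm. Define
$$X_t=\Big(\prod_{i\in T,\ i\le t}z_i\Big)\Big(\prod_{i\in T,\ i>t}y_i\Big)\ \mathbb E_w\,\phi\Big(D_t,\sum_{i\in T,\ i>t}w_iw_i^\top\Big).$$
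Condition on $z_1,\dots,z_{t-1}$ and on $M=\sum_{i\in T,\,i>t}w_iw_i^\top$. Apply (4) if $t\notin T$ and (5) if $t\in T$, and then average over $M$. This gives
$$\mathbb E[X_t\mid z_1,\dots,z_{t-1}]\le X_{t-1}.$$
Hence $\mathbb E\prod_{i\in T}z_i=\mathbb EX_m\le X_0$.

Let $W$ have columns $w_i$, $i\in T$. By Sylvester's identity and Hadamard's inequality,
$$\phi(D_0,WW^\top)=\det(I+W^\top D_0^{-1}W)\le\prod_{i\in T}\big(1+w_i^\top D_0^{-1}w_i\big).$$
The factors on the right are independent, so
$$X_0\le\prod_{i\in T}y_i\big(1+(1-y_i)\operatorname{tr}(A_iD_0^{-1})\big)=\prod_{i\in T}\pi_i .$$

For part 4, note that $\phi(D,vv^\top)=1+v^\top D^{-1}v$. Thus (4) implies
$$\mathbb E[D_t^{-1}\mid z_1,\dots,z_{t-1}]\preceq D_{t-1}^{-1}.$$
Together with the definition of $q_t$, this shows that
$$\Psi_t=\sum_{i\le t}c_iz_i+\sum_{i>t}c_i\big(y_i+y_i(1-y_i)\operatorname{tr}(A_iD_t^{-1})\big)$$
is a supermartingale. At each step, among the values of $z_t$ that have positive probability, choose one that minimizes $\Psi_t$. Then $\langle c,z\rangle=\Psi_m\le\Psi_0=\langle c,\pi\rangle$. ∎

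Each step takes $O(n^3)$ operations. For rank-one matrices it takes $O(n^2)$, by the Sherman–Morrison formula. The deterministic version has the same cost if we maintain $\sum_{i>t}c_iy_i(1-y_i)A_i$. For rational data, all numbers have polynomial bit length, because $D_t=D_0+\sum_{i\le t}(z_i-y_i)A_i$.

## 3. Proof of Theorem 1

We use a standard property of leverage scores. Below, $\dagger$ denotes the pseudoinverse.

**Lemma 6.** If $u\in\mathbb R_+^m$ and $\ell_i=u_i\operatorname{tr}(A_iA(u)^\dagger)$, then $\ell\in P$.

*Proof.* The matrix $A(u)^{\dagger/2}\big(\sum_{i\in T}u_iA_i\big)A(u)^{\dagger/2}$ has eigenvalues in $[0,1]$ and rank at most $\operatorname{rk}(T)$. Its trace is $\sum_{i\in T}\ell_i$. ∎

Set
$$y_i=\min\{1,(1+\varepsilon)x_i\},\qquad D_0=A(y-x),\qquad \tau_i=(y_i-x_i)\operatorname{tr}(A_iD_0^\dagger).$$
By Lemma 6, $\tau\in P$. Let $F=\{i:0<y_i<1\}$, and set $z_i=y_i$ for $i\notin F$.

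For $i\in F$ we have $y_i-x_i=\varepsilon x_i>0$, so the range of $A_i$ lies in $U=\operatorname{range}D_0$. Run the algorithm on the indices in $F$, inside the space $U$, where $D_0$ is positive definite. (If $U=\{0\}$, all traces vanish and this is independent rounding.)

**(a)** By Proposition 4(1),
$$A(z)-A(x)=D_0+\sum_{i\in F}(z_i-y_i)A_i\succeq0 .$$

**(b)** For $i\in F$ we have $y_i=(1+1/\varepsilon)(y_i-x_i)$. Therefore
$$\pi_i\le y_i+y_i\operatorname{tr}(A_iD_0^\dagger)=(1+\varepsilon)x_i+(1+1/\varepsilon)\tau_i=p_i .$$
For $i\notin F$ we have $z_i=y_i\le p_i$ deterministically. Now apply Proposition 4(3).

**(c)** The expectation bound follows from (b) and $\tau\in P$. The tail bounds are trivial if $c=0$, so we scale to $c_\infty=1$.

By convexity, $(1+\delta)^{c_iz_i}\le1+\delta c_iz_i$. Expanding the product and applying (b) to each monomial gives
$$\mathbb E(1+\delta)^{\langle c,z\rangle}\le\prod_i(1+\delta c_ip_i)\le e^{\delta\langle c,p\rangle}\le(1+\delta)^{(1+\delta)\langle c,p\rangle}.$$
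Markov's inequality gives the upper tail.

For the lower tail, convexity gives $(1+\varepsilon)^{-c_iz_i}\le1-\frac{\varepsilon}{1+\varepsilon}c_iz_i$. By Proposition 4(2), for $i\in F$,
$$\mathbb E\big[(1+\varepsilon)^{-c_iz_i}\mid z_1,\dots,z_{i-1}\big]\le1-\varepsilon c_ix_i\le(1+\varepsilon)^{-c_ix_i}.$$
For $i\notin F$ we have $z_i\ge x_i$. Hence $\mathbb E(1+\varepsilon)^{\langle c,x-z\rangle}\le1$, and Markov's inequality applies again.

**(d)** Use Proposition 4(4) with $\varepsilon=\sqrt{B(c)/\langle c,x\rangle}$. Two degenerate cases remain. If $\langle c,x\rangle=0$, the support of $x$ is a solution of cost zero. If $B(c)=0$, the set $\{i:A_i\ne0\}$ is one. ∎

## 4. Proof of Theorem 2

We use three standard facts about independent standard Gaussian vectors $g_1,g_2,\dots\in\mathbb R^n$; see [18].

* **(G1) Marchenko–Pastur law.** If $N/n\to\kappa>1$, the expected empirical spectral distribution of $\frac1n\sum_{j\le N}g_jg_j^\top$ converges weakly to a law with support $[(\sqrt\kappa-1)^2,(\sqrt\kappa+1)^2]$.
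* **(G2) Concentration.** An $L$-Lipschitz function $H$ of a standard Gaussian vector satisfies $\Pr[H\le\mathbb EH-t]\le e^{-t^2/(2L^2)}$ for $t\ge0$.
* **(G3) Sample covariance.** If $m/n\to\infty$, then $\|\frac1m\sum_{i\le m}g_ig_i^\top-I\|\to0$ in probability.

The next lemma exploits the fact that linear spectral statistics concentrate at speed $n^2$, as in [19]. This permits a union bound over all integral solutions.

**Lemma 7.** Fix $\kappa>1$ and $\lambda>(\sqrt\kappa-1)^2$. Let $m=n^2$ and $A_i=g_ig_i^\top/n$. With probability tending to one, every $z\in\mathbb Z_+^m$ with $\sum_i z_i\le\kappa n$ has $\lambda_{\min}(A(z))<\lambda$.

*Proof.* By monotonicity, it suffices to consider $\sum_iz_i=N:=\lfloor\kappa n\rfloor$. Fix such a $z$, and define
$$f(t)=\max\{\lambda-t,0\}^2,\qquad H=\operatorname{tr}f(A(z)).$$
Then $A(z)\succeq\lambda I$ if and only if $H=0$. The map $Z\mapsto\operatorname{tr}f(Z)$ on symmetric matrices is convex and continuously differentiable, with gradient $f'(Z)$.

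*The mean of $H$.* Take $N$ fresh standard Gaussian vectors $h_j$, and split them into groups of sizes $z_1,\dots,z_m$. From each nonempty group $i$, select one vector $h$ uniformly at random and form $z_ihh^\top/n$. The sum of these matrices has the same law as $A(z)$. Its conditional mean given the $h_j$ is $W=\frac1n\sum_jh_jh_j^\top$. By Jensen's inequality and (G1), for large $n$,
$$\mathbb EH\ge\mathbb E\operatorname{tr}f(W)\ge\gamma n,$$
where $\gamma>0$ depends only on $\kappa$ and $\lambda$.

*The Lipschitz constant of $H$.* Put $Z=A(z)$. Then $\nabla_{g_i}H=(2z_i/n)f'(Z)g_i$. Since $z_iA_i\preceq Z$, and $tf'(t)^2\le4\lambda^3$ for $t\ge0$,
$$\|\nabla_{g_i}H\|^2=\frac{4z_i}{n}\big\|f'(Z)(z_iA_i)f'(Z)\big\|\le\frac{4z_i}{n}\big\|f'(Z)Zf'(Z)\big\|\le\frac{16\lambda^3z_i}{n}.$$
Summing over $i$ gives $\|\nabla H\|^2\le16\lambda^3\kappa$ everywhere.

By (G2),
$$\Pr[H=0]\le\exp\Big(-\frac{\gamma^2n^2}{32\lambda^3\kappa}\Big).$$
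There are at most $m^N=e^{O(n\log n)}$ choices of $z$, so a union bound finishes the proof. ∎

To prove Theorem 2, put $\rho=\varepsilon^{-2}$. The hypothesis $b<1+1/\varepsilon$ is equivalent to $(1+\varepsilon)\rho+b<(1+\sqrt\rho)^2$. So we can choose $\kappa$ and $\lambda$ with
$$\max\{1,(1+\varepsilon)\rho+b\}<\kappa<(1+\sqrt\rho)^2,\qquad(\sqrt\kappa-1)^2<\lambda<\rho .$$

Take the matrices of Lemma 7 and $x_i=\rho n/m$, which lies in $[0,1]$ for large $n$. Then $\sum_ix_i=\rho n$. By (G3), $A(x)\succeq\lambda I$ with probability tending to one. When this event and the conclusion of Lemma 7 both hold, $A(z)\succeq A(x)$ forces
$$\sum_iz_i>\kappa n>(1+\varepsilon)\sum_ix_i+bn .\qquad∎$$

## 5. Proof of Theorem 3

We use the following case of a theorem of Jadbabaie, Saberi and Sra, which builds on work of Ezeunala and Jiang [7]. Their constant is $3.37$. Any absolute constant would suffice for our purposes.

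**Theorem ([9, Theorem 1.1]).** Given rational PSD matrices $C_i$, a deterministic polynomial-time algorithm finds signs $\sigma_i\in\{\pm1\}$ with
$$\Big\|\sum_i\sigma_iC_i\Big\|\le4\,\Big\|\sum_i\operatorname{tr}(C_i)C_i\Big\|^{1/2}.$$

We first derive a weighted form, using the bit-by-bit rounding of Lovász, Spencer and Vesztergombi [20]. Put $\theta=10^{-4}$.

**Lemma 8.** Let the $A_i$ and $D\succ0$ be rational, and let $y\in[0,1]^m$ have entries in $2^{-J}\mathbb Z$. Put $F=\{i:0<y_i<1\}$ and $r_i=\operatorname{tr}(A_iD^{-1})$. Suppose that
$$r_i\le\theta\quad(i\in F),\qquad\sum_{i\in F}y_ir_iA_i\preceq\theta D .$$
Then one can find $z\in\{0,1\}^m$ with $-D\preceq A(z)-A(y)\preceq D$ in deterministic polynomial time.

*Proof.* Symmetric Gaussian elimination, followed by scaling by powers of two, gives a rational matrix $Q$ with $I\preceq QDQ^\top\preceq4I$. Put $A_i'=QA_iQ^\top$ and $s_i=\operatorname{tr}A_i'\le4r_i$. With $\eta=16\theta=1/625$, define
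$$V(w)=\sum_{i\in F}w_i\frac{s_i}{\eta}A_i',\qquad C_i=A_i'\oplus\frac{s_i}{\eta}A_i'\quad(i\in F).$$
The hypotheses give $V(y)\preceq I$ and $s_i\le\eta$ for $i\in F$. In particular, $\operatorname{tr}(C_i)C_i\preceq2s_i(A_i'\oplus A_i')$.

Start with $w=y$. For $j=J,\dots,1$, let $O$ be the set of indices for which $w_i$ is an odd multiple of $2^{-j}$. Sign the matrices $(C_i)_{i\in O}$ by the cited theorem, and add $\sigma_i2^{-j}$ to $w_i$ for $i\in O$. Afterwards $w\in[0,1]^m$ has entries in $2^{-j+1}\mathbb Z$.

Suppose $\|V(w)\|\le2$ before this step. Since $w_i\ge2^{-j}$ on $O$,
$$\Big\|\sum_{i\in O}\operatorname{tr}(C_i)C_i\Big\|\le2^{j+1}\eta\|V(w)\|\le2^{j+2}\eta .$$
So the step changes $\sum_{i\in F}w_iC_i$ by at most $8\sqrt\eta\,2^{-j/2}$ in norm. These bounds sum to at most $\frac8{25}(1+\sqrt2)<1$.

The second block of $\sum_{i\in F}w_iC_i$ is $V(w)$, so by induction $\|V(w)\|\le2$ throughout. For the final vector $z$, the first block gives
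$$\pm Q\,A(z-y)\,Q^\top\preceq I\preceq QDQ^\top .\qquad∎$$

It remains to raise $x$ slightly to a vector $y$ for which Lemma 8 applies with $D=A(y-x)$.

**Setup.** If $A_i=0$, set $z_i=\tau_i=0$. Otherwise, if $x_i=1$, set $z_i=1$ and $\tau_i=0$. It suffices to prove the theorem for the remaining indices, and we now let $m$ denote their number. Restricting to the sum of their ranges, we may assume $\sum_iA_i\succ0$.

Choose $h=2^{-J}\in(\frac1{2m},\frac1m]$, and let
$$Y_i=\big(h\mathbb Z\cap[x_i+h,1]\big)\cup\{1\}.$$
For $y\in\prod_iY_i$, write $u=y-x$, $D=A(u)\succ0$ and $r_i=\operatorname{tr}(A_iD^{-1})$. Start from $y=\mathbf 1$, and make the following moves until neither is possible.

* *Up:* if $y_i<1$ and $r_i>\theta u_i/y_i$, increase $y_i$ by $h$.
* *Down:* if $u_i\ge2h$ and $r_i<\theta u_i/(32y_i)$, decrease $y_i$ by $h$.

Both moves keep $y_i\in Y_i$.

**Termination.** Consider the potential
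$$\Phi(y)=\ln\det D-\frac{\theta h}{8}\sum_i\ \sum_{s\in Y_i,\ s\le y_i}\frac{s-x_i}{s}.$$
Let $g=\theta hu_i/y_i$, evaluated before a move on index $i$. At that time $u_i\ge h$, so $\theta h^2\le g\le1$.

An up move multiplies $\det D$ by at least $1+hr_i\ge1+g$. It therefore raises $\ln\det D$ by at least $g/2$. It raises the subtracted term by $\frac{\theta h}8\cdot\frac{u_i+h}{y_i+h}\le g/4$.

A down move multiplies $\det D$ by at least $1-hr_i\ge1-g/32$. It therefore lowers $\ln\det D$ by at most $g/16$. It lowers the subtracted term by $g/8$.

So every move raises $\Phi$ by at least $\theta h^2/16$. Each $u_i$ varies by a factor of at most $1/h$ over $Y_i$, so the values of $\Phi$ lie in an interval of length $n\ln(1/h)+m$. Hence the number of moves is polynomial.

**Rounding.** At termination, $r_i\le\theta u_i/y_i\le\theta$ whenever $y_i<1$. Thus both hypotheses of Lemma 8 hold, and we obtain $z$ with
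$$A(x)\preceq A(z)\preceq A(x)+2A(u).$$

Let $\tau_i=\frac12(u_ir_i+\frac1m)$. Since every $A_i\neq0$, we have $\mathbf1/m\in P$. By Lemma 6 and convexity, $\tau\in P$. It now suffices to show that
$$2u_i\le\varepsilon x_i+(K/\varepsilon)\tau_i,\qquad\text{with } K=384/\theta .$$

This is clear if $2u_i\le\varepsilon x_i$. If $u_i<2h$, then $2u_i\le4/m\le8\tau_i$. In the remaining case, $y_i\le3u_i/\varepsilon$ and $u_i\ge 2h$. Since no down move is possible, $r_i\ge\theta\varepsilon/96$. Therefore
$$2u_i\le\frac{192\,u_ir_i}{\theta\varepsilon}\le\frac{K}{\varepsilon}\tau_i .\qquad∎$$

## 6. Applications

### Network design

Let $A_e=L_e$ be the edge Laplacians of a loopless graph, and write $L_w=A(w)$. Then $P$ is the forest polytope. Let $x$ be an optimal solution, of value $\mathsf{cp}$, to the convex relaxation (CP) of [1].

Cut values and $\lambda_2$ increase with the Laplacian in the PSD order, while effective resistances decrease. So any $z\in\{0,1\}^E$ with $L_z\succeq L_x$ exactly satisfies the connectivity, effective-resistance, spectral, algebraic-connectivity and capacity constraints of (CP). Call such a $z$ *admissible*. The following strengthens [1, Theorem 1.2].

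**Corollary 9.** Let $\varepsilon\in(0,1]$. Given $x$, each of the following can be found in polynomial time.

1. Deterministically, an admissible $z$ of cost at most $(\sqrt{\mathsf{cp}}+\sqrt{B(c)})^2$. Any $q$ linear covering constraints of (CP) can also be satisfied exactly, with $B(c)$ replaced by $B(c)+qc_\infty$.

2. A random admissible $z$ with the following property. For any $N\ge2$ fixed vectors $a\in\mathbb R_+^E$, with probability at least $1-1/N$, all of them satisfy
$$\langle a,x\rangle-O\Big(\frac{a_\infty\log N}{\varepsilon}\Big)\le\langle a,z\rangle\le(1+\varepsilon)^2\langle a,x\rangle+O\Big(\frac{B(a)+a_\infty\log N}{\varepsilon}\Big).$$

3. Deterministically, for rational data, an admissible $z$ of cost at most $(1+\varepsilon)\mathsf{cp}+(2K/\varepsilon)B(c)$, and a point $\tau$ of the forest polytope, such that
$$z(\delta(S))\le(1+\varepsilon)\,x(\delta(S))+(2K/\varepsilon)\,\tau(\delta(S))\qquad\text{for every cut }\delta(S).$$

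*Proof.* For part 1, use Theorem 1(d). To include covering constraints, append to $L_e$ a $q\times q$ diagonal block holding the coefficients of $e$. This raises every rank by at most $q$, so (3) gives the stated bound.

For part 2, use Theorem 1(c) with $\delta=\varepsilon$ and $t=\ln(2N^2)/\ln(1+\varepsilon)$, and take a union bound.

For part 3, apply Theorem 3 to the matrices $L_e\oplus(c_e)$. Appending the cost at most doubles every rank, so half of the resulting vector $\tau$ lies in the forest polytope. Evaluate the matrix inequality on the indicator vector of $S$ and on the last coordinate. ∎

Part 3 controls degrees, which [1] does only nonconstructively and only when all edges have small effective resistance. The additive degree errors average $O(1/\varepsilon)$ per vertex, since $\sum_v\tau(\delta(v))<2n$. No uniform bound is possible: a star with tiny positive $x$ forces every edge to be chosen.

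As an example of part 1, suppose that every pair requires connectivity at least $k$, and that the costs *at each single vertex* differ by a factor of at most $\Lambda$. Charging each forest edge to a distinct endpoint gives
$$B(c)\le\sum_v\max_{e\ni v}c_e\le\frac\Lambda k\sum_v\sum_{e\ni v}c_ex_e=\frac{2\Lambda}{k}\,\mathsf{cp}.$$
The approximation ratio is therefore at most $(1+\sqrt{2\Lambda/k})^2$, even if costs vary exponentially across the graph. The corresponding result in [1, Example 1.3] needs a global bound on the cost ratio.

We do not recover Jain's factor $2$ for arbitrary costs, which is an open question in [1]. In fact, the additive term in the product bound of Theorem 1(b) cannot be dropped even for $s$–$t$ connectivity. Take $k$ internally disjoint $s$–$t$ paths of length $L$, with $x_e=1/k$. Any random feasible solution contains some fixed path with probability at least $1/k$. So a product bound with $p=Cx$ forces $C\ge k^{1-1/L}$.

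### Experimental design without repetition

**Corollary 10.** Suppose $\langle c,x\rangle\le C$ and $B(c)<C$. Then one can deterministically find $z\in\{0,1\}^m$ with
$$\langle c,z\rangle\le C,\qquad A(z)\succeq\big(1-\sqrt{B(c)/C}\big)^2A(x).$$

*Proof.* Apply Theorem 1(d) to the vector $(1-\sqrt{B(c)/C})^2\,x$. ∎

This gives the approximation ratio $(1-\sqrt{B(c)/C})^{-2}$ for weighted A-, D-, E-, V- and G-optimal design. By comparison, [1] obtains $A(z)\succeq(1-4\sqrt{15nc_\infty/C})A(x)$, which is nontrivial only when $C>240nc_\infty$.

For unit costs and budget $k>n$, our ratio is at most $(1-\sqrt{n/k})^{-2}$. In the instance of Lemma 7 with $k=\lfloor\kappa n\rfloor$, the uniform fractional design has least eigenvalue $\kappa-o(1)$, by (G3). Every integral design has least eigenvalue at most $(\sqrt\kappa-1)^2+o(1)$. Hence the worst-case integrality gap of E-optimal design tends to exactly $(1-\kappa^{-1/2})^{-2}$, with or without repetition.
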